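# Degree Five Plane Spanners of Unit Disk Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal P$ be a set of $n$ points in the plane, and let $\mathcal U$ be its unit disk graph, with edges weighted by Euclidean length. We prove that $\mathcal U$ has a plane spanner of maximum degree at most 5 and constant stretch factor. The best previous degree bound was 6, due to Bose, Carmi and Chaitman-Yerushalmi. The bound 5 is optimal, because the star with five leaves is a unit disk graph. More generally, we construct one subgraph of the Delaunay triangulation, of maximum degree at most 5, in which any two points $p,q$ are joined by a path of length $O(|pq|)$ with no edge longer than $|pq|$. For spanners contained in the Delaunay triangulation, the best previous degree bound was 7. For points in general position, the construction takes $O(n\log n)$ time.

## 1 Introduction

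Let $\mathcal P$ be a set of $n$ points in the plane. We draw the edges of a graph on $\mathcal P$ as segments and weight them by length. A spanning subgraph of such a graph is a *$t$-spanner* of it if no distance grows by more than a factor of $t$, the *stretch factor*. The *unit disk graph* $\mathcal U$ joins two points when their distance is at most 1. A graph on $\mathcal P$ is a *strong $t$-spanner* if any two points $p,q$ are joined by a path of length at most $t|pq|$ whose edges all have length at most $|pq|$. The edges of length at most 1 in a strong $t$-spanner form a $t$-spanner of $\mathcal U$. In this paper we determine the smallest maximum degree for which plane spanners of unit disk graphs, and plane strong spanners, always exist with constant stretch factor.

Plane spanners of bounded degree were first obtained for the complete Euclidean graph, by Bose, Gudmundsson and Smid [4]; see [6] for a survey. Their degree bound of 27 fell in several steps to 6 [1, 3], and then to 4 in the work of Bonichon, Kanj, Perković and Xia [2]. Kanj, Perković and Türkoğlu [9] gave a simpler construction with degree 4 and stretch factor 20.

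Much of this work was motivated by wireless networks. There, however, a link can be used only if its endpoints are within transmission range, so the graph to be spanned is $\mathcal U$. The degree 4 constructions do not respect this constraint, and no construction of degree 4 can: some connected unit disk graphs have no spanning tree of maximum degree 4. Degree 5 suffices for connectivity, since some Euclidean minimum spanning tree has maximum degree at most 5 [13]. For plane spanners of $\mathcal U$, Li and Wang [12] obtained a constant degree bound, and Table 1 lists later improvements. To our knowledge, it has remained open since [3] whether the right bound is 5 or 6.

| Paper | Maximum degree | Subgraph of the Delaunay triangulation |
|---|---|---|
| Bose, Smid and Xu [7] | 17 | yes |
| Kanj and Perković [8] | 14 | yes |
| Kanj and Xia [10] | 11 | yes |
| Bose, Carmi and Chaitman-Yerushalmi [3] | 7 | yes |
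| Bose, Carmi and Chaitman-Yerushalmi [3] | 6 | no |
| **This paper** | **5 (optimal)** | **yes** |

*Table 1. Plane spanners of unit disk graphs with constant stretch factor.*

We show that the Delaunay triangulation contains a strong spanner of maximum degree at most 5. The improvement is in the degree only. Our bound on the stretch factor is 26,000, which we have not optimized and which is far larger than the bounds in the papers above. Our algorithm is also centralized, whereas some of the earlier ones are local.

We follow the plan of Kanj, Perković and Türkoğlu [9], who build on the anchors and canonical paths of [1]. They keep a low-degree graph of anchors, and reconstruct a missing edge from an anchor and a canonical path by a recursion of unbounded depth. They control the recursion with shortcuts, each charged to a sector that no anchor uses.

To carry out this plan without using long edges, we work in the Euclidean Delaunay triangulation and replace their fixed sectors by the gaps between consecutive anchors. A gap wider than $2\pi/3$ pays for one shortcut, and a gap wider than $\pi$ pays for two. This is enough for only every second edge of a canonical path. We therefore need the non-anchor edges that replace an edge $e$ to have total length well below $2|e|$. We prove a bound of $1.42|e|$ by measuring edges with circular arcs, which take over the role of the monotone paths in [9]. Such arc estimates go back to Keil and Gutwin [11] and were applied to Delaunay fans in [3, 8, 12]. Our anchors are a variant of the graph of Urquhart [14], which omits the longest side of every Delaunay triangle.

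## 2 Preliminaries

Until Section 6 we assume that $n\ge3$ and that $\mathcal P$ is in *general position*: no three points are collinear, no four are cocircular, and all pairwise distances are distinct. Let $\mathcal D$ be the Delaunay triangulation of $\mathcal P$. We use the following strengthening of the theorem of Keil and Gutwin.

**Theorem 1** (Bose, Maheshwari, Narasimhan, Smid and Zeh [5]). *$\mathcal D$ is a strong $t$-spanner for $t=4\pi/(3\sqrt3)<2.42$.*

A *fan* at $v$ is a sequence $vx_0,\dots,vx_k$, with $k\ge1$, of edges of $\mathcal D$ that are consecutive around $v$ and span a total angle of at most $\pi/3$. These edges are its *spokes*. The first and last are the *end* spokes, and the others are *inner*. Every $vx_ix_{i+1}$ is a triangle of $\mathcal D$. We call $x_0,\dots,x_k$ the *canonical path* of the fan.

**Lemma 2.** *In a fan $vx_0,\dots,vx_k$:*

(a) *for $i<m<j$, the point $x_m$ lies inside the circle through $v,x_i,x_j$;*

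(b) *for $0<m<k$, the two triangles incident to $vx_m$ have total angle more than $2\pi/3$ at $x_m$;*

(c) *the longest side of each triangle is the longer of its two spokes.*

*Proof.* Some circle through $v$ and $x_m$ has all other points outside it, and $x_i,x_j$ lie on opposite sides of the line $vx_m$. Hence $\angle vx_ix_m+\angle vx_jx_m<\pi$, which is (a). Adding the angles of the triangles $vx_ix_m$ and $vx_mx_j$ gives $\angle x_ix_mv+\angle vx_mx_j>\pi-\angle x_ivx_j\ge2\pi/3$, and (b) follows. For (c), the largest angle of a scalene triangle exceeds $\pi/3$, so it is not the angle at $v$. ∎

**Definition 3.** An edge $vx$ is *buried at $v$* if it is an inner spoke of a fan at $v$ whose end spokes are both shorter than $vx$. Let $\mathcal G$ be $\mathcal D$ without the edges that are buried at either endpoint. A *bulge* is a fan with $k\ge2$ in which every inner spoke is longer than both end spokes. We identify a bulge with the union of its triangles.

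**Lemma 4.** *Every bounded face of $\mathcal G$ is a triangle of $\mathcal D$ or a bulge. Moreover:*

(a) *a triangle of $\mathcal D$ whose longest side is in $\mathcal G$ is a face of $\mathcal G$;*

(b) *a bulge whose longer end spoke is in $\mathcal G$ is a face of $\mathcal G$;*

(c) *the longest boundary edge of a bulge $vx_0,\dots,vx_k$ is its longer end spoke, and its interior angles at $x_0,\dots,x_k$ exceed $\pi/3$.*

*Proof.* Consider a maximal run of consecutive edges buried at $v$. Let $vx$ be the shortest edge of the run, and take a fan witnessing that it is buried. The end spokes of this fan are not in the run, so the fan contains the run and the two edges flanking it. The flanking edges are not buried at $v$, so they are no longer than the longer end spoke, and hence are shorter than $vx$. Thus the run and its flanking edges form a bulge, which we call *maximal*.

By Lemma 2(c), the longest side of any triangle of a bulge is an inner spoke. If a triangle belonged to bulges at two different points $v$ and $w$, then $vw$ would be an inner spoke of both. The two triangles incident to $vw$ would have total angle at most $\pi/3$ at $w$, contradicting Lemma 2(b). So the maximal bulges have disjoint interiors. Their inner spokes are exactly the buried edges, and therefore the bounded faces of $\mathcal G$ are the maximal bulges and the remaining triangles.

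Part (a) follows because the longest side of a triangle in a bulge is buried. In (b), the inner spokes lie in one maximal bulge. The longer end spoke is in $\mathcal G$, so it is an end spoke of that maximal bulge. The shorter end spoke is then too short to be inner, and the two bulges coincide.

For (c), let $|vx_0|<|vx_k|$. The points $x_1,\dots,x_{k-1}$ lie outside the triangle $vx_0x_k$ and, by Lemma 2(a), inside its circumcircle. So they lie in the smaller circular segment cut off by $x_0x_k$, whose diameter is $|x_0x_k|<|vx_k|$. The angles at $x_0$ and $x_k$ are opposite the longest sides of their triangles. The other angles are covered by Lemma 2(b). ∎

In particular, *a bounded face has angle more than $\pi/3$ at every vertex that is not on its longest edge.*

**Definition 5.** An edge of $\mathcal G$ is an *anchor* if it is not the longest edge of any bounded face of $\mathcal G$. A *non-anchor* is any other edge of $\mathcal G$.

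**Lemma 6.** *Two anchors with a common endpoint form an angle of more than $\pi/3$.*

*Proof.* Otherwise they are the end spokes of a fan $vx_0,\dots,vx_k$ with $|vx_0|<|vx_k|$. Let $j$ be the largest index with $|vx_j|<|vx_k|$. If $j=k-1$, then $vx_k$ is the longest edge of a face by Lemmas 2(c) and 4(a). If $j<k-1$, then $vx_j,\dots,vx_k$ is a bulge, and the same holds by Lemma 4(b) and (c). In both cases $vx_k$ is not an anchor. ∎

For each non-anchor $e$, fix a bounded face in which $e$ is the longest edge, and call it the *cell* of $e$. The other edges of the cell are the *children* of $e$; they are shorter than $e$. A face is the cell of at most one edge, so a non-anchor has at most one parent. The non-anchors therefore form a rooted forest.

Let $v$ be an endpoint of an edge $e$ of $\mathcal G$. The *descent* of $e$ at $v$ is the sequence $e=e_0,e_1,\dots$ in which $e_{i+1}$ is the child of $e_i$ incident to $v$. It turns around $v$ in one direction and ends at the first anchor it meets. The *clearance* $\alpha(e,v)$ is the total angle through which it turns. The clearance of an anchor is 0.

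**Lemma 7.** *Let $e$ be a non-anchor with $\alpha(e,v)\le\pi/3$. The edges of $\mathcal D$ swept by its descent at $v$ form a fan $vx_0,\dots,vx_k=e$ in which $vx_0$ is the only anchor and the shortest spoke. The edges of the canonical path are the children, not incident to $v$, of the edges of the descent.*

*Proof.* By Lemma 4(c), each cell swept is a triangle or a bulge at $v$. Lengths decrease along the descent, and the inner spokes of a bulge are longer than its end spokes. ∎

## 3 Canonical paths and circular arcs

Let $h(\sigma)=\sigma/\sin\sigma$, with $h(0)=1$. A circular arc that meets its chord $ab$ at angle $\sigma$ has length $h(\sigma)|ab|$. On $[0,\pi/3]$ the function $h$ is increasing and convex, and $h'\le h'(\pi/3)<1/2$. Put
$$\lambda=h(\pi/3)=\frac{2\pi}{3\sqrt3}<1.21 .$$

**Lemma 8.** *Let a triangle $azb$ have angle $\psi$ at $a$ and angle $\chi$ at $b$, where $\psi+\chi\le\sigma\le\pi/3$. Then*
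$$h(\sigma-\psi)|az|+h(\sigma-\chi)|zb|\le h(\sigma)|ab| .$$

*Proof.* After division by the distance from $z$ to the line $ab$, the claim becomes $g(\psi)+g(\chi)\le0$, where
$$g(s)=\frac{h(\sigma-s)-h(\sigma)\cos s}{\sin s}.$$
For $0<s<\sigma$, convexity gives
$$g'(s)\sin^2s=h(\sigma)-h(\sigma-s)\cos s-h'(\sigma-s)\sin s\ \ge\ h(\sigma)-h(\sigma-s)-s\,h'(\sigma-s)\ \ge\ 0 .$$
So it suffices to treat $\chi=\sigma-\psi$. Then, by the law of sines, both sides of the claimed inequality equal $\sigma$ times the circumdiameter. ∎

Part (b) of the next lemma allows the first edge of a canonical path to be replaced by an arc. This will let us recurse on that edge any number of times without further loss.

**Lemma 9.** *Let $vx_0,\dots,vx_k$ be a fan of angle $\alpha$ whose shortest spoke is $vx_0$. Put $\rho=|vx_0|$ and $\ell=|vx_k|$, and let $L$ be the length of the path $x_1,\dots,x_k$.*

(a) $|x_0x_1|+L\le\lambda\bigl(\ell-\rho+2\rho\sin(\alpha/2)\bigr)\le\lambda\ell$.

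(b) *If $0\le\sigma\le\max\{0,\ 2\pi/3-\angle vx_0x_1\}$, then $h(\sigma)|x_0x_1|+L\le h(\alpha)\ell$.*

*Proof.* For $j\ge1$, let $\theta_j=\angle x_0vx_j$ and $\beta_j=\angle vx_0x_j$. Define
$$\sigma_{0j}=\max\{\theta_j,\ 2\pi/3-\beta_j\},\qquad \sigma_{ij}=\angle x_ivx_j\quad(1\le i<j).$$
Since $|vx_j|\ge\rho$, we have $\beta_j\ge\pi/2-\theta_j/2$, and so
$$\sigma_{0j}\le\pi/6+\alpha/2\le\pi/3. \tag{1}$$
Give the segment $x_ix_j$ the weight $h(\sigma_{ij})|x_ix_j|$. The left sides of (a) and (b) are at most the weight of the canonical path.

Suppose that $i<m<j$ and that $vx_m$ crosses $x_ix_j$. We claim that replacing $x_ix_m$ and $x_mx_j$ by $x_ix_j$ does not decrease the weight. Let $\psi=\angle x_mx_ix_j$ and $\chi=\angle x_mx_jx_i$. By Lemma 2(a), the ray $vx_m$ meets the circle through $v,x_i,x_j$ at a point $z$ beyond $x_m$. Hence $\psi\le\angle zx_ix_j=\angle x_mvx_j$, and likewise $\chi\le\angle x_ivx_m$. If $i=0$, we also have $\beta_m=\beta_j+\psi$. It follows that
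$$\psi+\chi\le\sigma_{ij},\qquad \sigma_{im}\le\sigma_{ij}-\psi,\qquad \sigma_{mj}\le\sigma_{ij}-\chi ,$$
and Lemma 8 proves the claim.

Make such replacements for as long as possible. The result is a convex chain from $x_0$ to $x_k$ in the triangle $vx_0x_k$. Let $o$ be the point of the segment $vx_k$ at distance $\rho$ from $v$. No vertex of the chain is closer to $v$ than $\rho$, so the chain lies in the triangle $x_0ox_k$. By convexity, its length $M$ satisfies
$$M\le|x_0o|+|ox_k|=\ell-\rho\bigl(1-2\sin(\alpha/2)\bigr). \tag{2}$$
Its weight is at most $\lambda M$, which proves (a).

Let $x_0x_j$ be the first segment of the chain. If $\sigma_{0j}\le\alpha$, the weight is at most $h(\alpha)M$, and (b) holds. Otherwise $2\pi/3-\beta_j>\theta_j$. Then $\angle vx_jx_0>\pi/3\ge\theta_j$, and so $|x_0x_j|<\rho$. By (1) and $h'<1/2$, the weight is at most
$$h(\alpha)M+\tfrac12\rho(\sigma_{0j}-\alpha)\le h(\alpha)M+\tfrac14\rho(\pi/3-\alpha).$$
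Since $1-2\sin(\alpha/2)\ge\frac{\sqrt3}{2}(\pi/3-\alpha)$ and $h(\alpha)\ge1$, inequality (2) bounds this by $h(\alpha)\ell$. ∎

## 4 The Spanner

The spanner $\mathcal S$ consists of all anchors and some non-anchors, which we call *shortcuts*. Unlike the shortcuts of [9], these are Delaunay edges.

**Constructing the anchor subgraph:**

1. Compute $\mathcal D$ and $\mathcal G$, and add all anchors to $\mathcal S$.
2. Choose the cells, and compute the forest of non-anchors and all clearances.

**Adding the shortcuts:**

3. Call $\mathrm{Skip}(e)$ for every root $e$ of the forest.

Step 3 uses the following three procedures.

**$\mathrm{Pull}(e,v)$**, for a non-anchor $e$ with $\alpha(e,v)\le\pi/3$, returns a walk from $v$ to the other endpoint of $e$.

- (P1) Let $vx_0,\dots,vx_k=e$ be the fan of Lemma 7. Mark the non-anchors in the descent of $e$ at $v$ as *opened*. Form the walk $v,x_0,\dots,x_k$, and call its first edge a *lead*.
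- (P2) If $x_0x_1$ is a non-anchor and $\angle vx_0x_1+\alpha(x_0x_1,x_0)\le2\pi/3$, replace $x_0x_1$ in the walk by $\mathrm{Pull}(x_0x_1,x_0)$.

The recursive call is legal because $\angle vx_0x_1>\pi/3$ by Lemma 2(c). By induction, the last edge of the returned walk lies in the descent of $e$ at its other endpoint.

**$\mathrm{Serve}(e)$**, for a non-anchor $e=uv$, builds a walk $W$ from $u$ to $v$. Initially $W$ consists of $e$ alone.

- (S1) If $\alpha(e,u)\le\pi/3$, replace $e$ by $\mathrm{Pull}(e,u)$.
- (S2) If $\alpha(e,v)\le\pi/3$ and the last edge $e'$ of $W$ is a non-anchor, replace $e'$ by the reverse of $\mathrm{Pull}(e',v)$.
- (S3) Number the non-anchors of $W$ in order, and split them into two classes by parity. Add the class of larger total length to $\mathcal S$ as shortcuts, breaking a tie arbitrarily.
- (S4) Call Skip on each of these shortcuts, and Serve on each edge of the other class.

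The call in (S2) is legal because $e'$ lies in the descent of $e$ at $v$. If neither (S1) nor (S2) applies, then $e$ itself becomes a shortcut.

**$\mathrm{Skip}(e)$**, for a root or a shortcut $e$:

- (K1) Mark as *skipped* all non-anchors, other than $e$, in the two descents of $e$.
- (K2) Call Serve on every non-anchor that is a child of $e$ or of an edge just skipped, and that is not itself skipped.

These procedures move down the forest, and each hands the unprocessed subtrees to further calls, one call per subtree. Consequently every non-anchor ends up as exactly one of the following: a root, a skipped edge, an opened edge, or a shortcut. No edge is opened twice, so each cell is swept in at most one execution of (P1). An edge is *served* if Serve is called on it.

The construction works for two reasons. First, pulling continues until every non-anchor of $W$ has room for a shortcut at both ends, and skipping prevents that room from being used again further down. Second, the edges served in (S4) have total length at most $0.71|e|$, so the recursion contracts.

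## 5 Properties of the Spanner

The graph $\mathcal S$ is plane, being a subgraph of $\mathcal D$. We bound its degree first and its stretch factor afterwards.

Every point is incident to an anchor, since descents end in anchors. The anchors at a point $x$ divide the full angle around $x$ into *gaps*. If there is only one anchor, there is one gap, of angle $2\pi$.

**Lemma 10.** *A gap containing $m$ shortcuts has angle more than $(m+1)\pi/3$.*

*Proof.* For $m=0$ this follows from Lemma 6. So let $\Gamma$ be a gap at $x$ that contains a shortcut, and write $|\Gamma|$ for its angle.

Start at this shortcut and pass to the parent for as long as there is a parent incident to $x$. Let $g$ be the edge reached. The descents of a root contain no shortcut, so $g$ has a parent, which is not incident to $x$. Let $f$ be the cell of that parent, and let $g'$ be the other edge of $f$ at $x$. The descents of $g$ and $g'$ at $x$ turn away from $f$ and end at the anchors bounding $\Gamma$. Since $x$ is not on the longest edge of $f$,
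$$|\Gamma|>\pi/3+\alpha(g,x)+\alpha(g',x). \tag{3}$$
Moreover, $f$ is the only face at $x$ in $\Gamma$ whose longest edge is not incident to $x$. By (K1), each of the two descents contains at most one shortcut. Hence $m\le2$.

Consider a shortcut $s$ in $\Gamma$, chosen from the walk $W$ of a call $\mathrm{Serve}(e)$. According to the position of $W$ at which $s$ meets $x$, it has one of three types.

- *End.* The position is an end of $W$. Then $s$ lies in the descent of $e$ at $x$. Also $\alpha(e,x)>\pi/3$, since otherwise the edge of $W$ at this end would be an anchor.
- *First.* The position was created as the vertex $x_0$ of a fan in (P1). Then $x_0x_1$ is a non-anchor and (P2) did not recurse, since otherwise both edges at this position would be anchors. So $\angle vx_0x_1+\alpha(x_0x_1,x)>2\pi/3$, and $s$ lies in the descent of $x_0x_1$ at $x$.
- *Inner.* The position was created as a vertex $x_i$ of a fan in (P1), with $0<i<k$. Then $s$ lies in the descent at $x$ of $c=x_{i-1}x_i$ or of $c'=x_ix_{i+1}$.

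If all shortcuts in $\Gamma$ have type End, each of them forces a different clearance in (3) to exceed $\pi/3$, and we are done.

If one has type First, then $\Gamma$ extends from the anchor $vx_0$ to the end of the descent of $x_0x_1$. So $|\Gamma|>2\pi/3$. All edges of $\mathcal G$ inside $\Gamma$ belong to this one descent, so $m=1$.

It remains to treat the case in which none has type First and one has type Inner. By Lemma 2(b),
$$|\Gamma|>2\pi/3+\alpha(c,x)+\alpha(c',x), \tag{4}$$
which suffices if $m=1$. Suppose that $m=2$. The fan in question contains a cell at $x$ whose longest edge is a spoke other than $vx$, and this cell must be $f$. A cell is swept only once, so two shortcuts of type Inner would meet at the same position of the same walk. This is excluded by (S3).

The second shortcut therefore has type End, and $\Gamma$ contains a served edge with clearance more than $\pi/3$ at $x$. That edge is not $vx$, because an inner spoke of a fan in (P1) is never served. So it lies in the descent of $c$ or of $c'$, and (4) gives $|\Gamma|>\pi$. ∎

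**Lemma 11.** *The maximum degree of $\mathcal S$ is at most 5.*

*Proof.* A point has as many gaps as anchors. Summing Lemma 10 over the gaps of a point of degree $d$ gives $d\pi/3<2\pi$. ∎

We turn to the stretch factor, beginning with the walks returned by Pull.

**Lemma 12.** *In the walk $\mathrm{Pull}(e,v)$, the leads have total length at most $22.3|e|$, and the other edges have total length at most $\lambda|e|$.*

*Proof.* Let the nested calls be $\mathrm{Pull}(p_jq_j,p_j)$ for $j=0,\dots,m$, where $p_0q_0=e$. Call $j$ has the lead $p_jp_{j+1}$, of length $\rho_j$. Its canonical path consists of the edge $p_{j+1}q_{j+1}$, followed by a path of length $L_j\ge0$ from $q_{j+1}$ to $q_j$. Put $\ell_j=|p_jq_j|$, put $\alpha_j=\alpha(p_jq_j,p_j)$ for $j\le m$, and put $\alpha_{m+1}=0$. The $\ell_j$ decrease, and $\rho_j<\ell_j$.

By the test in (P2) and Lemma 9(b), we have $h(\alpha_{j+1})\ell_{j+1}+L_j\le h(\alpha_j)\ell_j$. Hence
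$$\ell_j+L_i+\dots+L_{j-1}\le\lambda\ell_i\qquad(0\le i\le j\le m+1). \tag{5}$$
Taking $i=0$ and $j=m+1$ proves the second claim.

For $j<m$, the Delaunay triangle $p_jp_{j+1}q_{j+1}$ has an angle between $\pi/3$ and $2\pi/3$ at $p_{j+1}$. Its area is therefore at least $\frac{\sqrt3}{4}\rho_j\ell_{j+1}$. These triangles lie in different cells. By (5), those with $j\ge i$ lie in the disk of radius $\lambda\ell_i$ centered at $q_i$. Comparing areas gives
$$A_i:=\sum_{i\le j<m}\rho_j\ell_{j+1}\le C\ell_i^2,\qquad C=\frac{4\pi\lambda^2}{\sqrt3}<10.62 .$$
Thus, for $j<m$,
$$\rho_j=\frac{A_j-A_{j+1}}{\ell_j}+\frac{\rho_j}{\ell_j}(\ell_j-\ell_{j+1})\le2\sqrt C\left(\sqrt{A_j}-\sqrt{A_{j+1}}\right)+\ell_j-\ell_{j+1}.$$
Summing, and adding $\rho_m\le\ell_m$, we get $\sum_j\rho_j\le2\sqrt{CA_0}+\ell_0\le(2C+1)\ell_0<22.3|e|$. ∎

For an edge $e$ of $\mathcal D$, let $d(e)$ be the length of a shortest path in $\mathcal S$ that joins the endpoints of $e$ and *uses no edge longer than $e$*. If the endpoints of $e$ are joined by a walk in $\mathcal D$ with no edge longer than $e$, then $d(e)$ is at most the sum of $d$ over that walk. This applies in particular to walks made of descendants of $e$.

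**Lemma 13.** *If $e$ is served, then $d(e)\le160|e|$. If $e$ is opened, then $d(e)\le272|e|$.*

*Proof.* Consider the walk $W$ of $\mathrm{Serve}(e)$. By Lemma 12 and $|e'|\le|e|$, its leads have total length at most $44.6|e|$. Its other edges have total length at most
$$\lambda|e|+(\lambda-1)|e|<1.42|e|.$$
Leads are anchors, so the edges served in (S4) have total length at most $0.71|e|$. These edges are proper descendants of $e$, and all other edges of $W$ are in $\mathcal S$. By induction on the length of $e$,
$$d(e)\le(44.6+1.42+159\cdot0.71)|e|<160|e|.$$

Now let $g$ be an edge opened during $\mathrm{Serve}(e)$, as a spoke of a fan at a point $w$. The part of $W$ that replaces $g$ is the walk that $\mathrm{Pull}(g,w)$ would return, with at most one edge further replaced in (S2). The same two length estimates hold for this part, with $|g|$ in place of $|e|$. Each of its edges is served or in $\mathcal S$. Hence $d(g)\le(44.6+160\cdot1.42)|g|<272|g|$. ∎

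**Lemma 14.** *If $e$ is skipped, then $d(e)\le2400|e|$. If $e$ is a root, then $d(e)\le4800|e|$.*

*Proof.* If $e$ is skipped, let $v$ be the endpoint at which the descent containing it was taken in (K1). If $e$ is a root, let $v$ be either endpoint. Let $e=e_0,\dots,e_r$ be the descent of $e$ at $v$. For $i<r$, let $\varphi_i$ be the angle at $v$ of the cell of $e_i$, and let $R_i$ be the boundary of this cell without $e_i$ and $e_{i+1}$. We claim that
$$|R_i|\le\lambda\bigl(|e_i|-|e_{i+1}|\bigr)+\frac3\pi(1+\lambda)\,\varphi_i\,|e|. \tag{6}$$

- If the cell is a triangle, then $|R_i|\le|e_i|-|e_{i+1}|+\varphi_i|e_{i+1}|$.
- If it is a bulge at $v$, then Lemma 9(a) gives $\lambda$ times the same bound.
- If it is a bulge at the other endpoint of $e_i$, then $R_i$ consists of the shorter end spoke and part of the canonical path. So $|R_i|\le(1+\lambda)|e_i|$, while $\varphi_i>\pi/3$ by Lemma 4(c).

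This proves (6). The anchor $e_r$ and the paths $R_{r-1},\dots,R_0$ form a walk between the endpoints of $e$. Since $\sum_i\varphi_i\le2\pi$, its length is at most $\lambda|e|+6(1+\lambda)|e|<15|e|$.

If $e$ is skipped, every non-anchor of this walk is served in (K2). Lemma 13 then gives $d(e)\le15\cdot160|e|=2400|e|$. If $e$ is a root, the only possible exception is the edge of $R_0$ at the other endpoint of $e$, which may be skipped. It contributes at most a further $2400|e|$. ∎

**Lemma 15.** *Every edge $e$ of $\mathcal D$ satisfies $d(e)\le10608|e|$.*

*Proof.* By Lemmas 13 and 14, every edge $g$ of $\mathcal G$ satisfies $d(g)\le4800|g|$. A buried edge $e$ is an inner spoke $vx_i$ of a bulge that is a face of $\mathcal G$. Let $vx_0$ be the shorter end spoke. By Lemma 4(c), the walk $v,x_0,\dots,x_i$ uses only edges of $\mathcal G$ that are shorter than $e$. By Lemma 9(a), its length is at most $(1+\lambda)|e|<2.21|e|$. ∎

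**Theorem 16.** *For $n$ points in general position, $\mathcal S$ is a subgraph of the Delaunay triangulation, has maximum degree at most 5, and is a strong $26000$-spanner. It can be constructed in $O(n\log n)$ time on a real RAM with square roots.*

*Proof.* The degree bound is Lemma 11. Given two points, take the path of Theorem 1 and replace each of its edges using Lemma 15. No edge is replaced by a longer one, and $2.42\cdot10608<26000$.

Computing $\mathcal D$ takes $O(n\log n)$ time, and the rest takes linear time. An edge is buried at $v$ exactly when the nearest shorter edges on its two sides at $v$ enclose it in an angle of at most $\pi/3$. A stack scan around $v$ finds these edges. The clearances are computed from the leaves of the forest upward. Step 3 handles each cell once. ∎

## 6 Tight degree bound for unit disk graphs

We now remove the general position assumption and give the matching lower bound.

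**Proposition 17.** *Every finite set $\mathcal P$ in the plane has a plane strong $26000$-spanner of maximum degree at most 5. Consequently, its unit disk graph has a plane $26000$-spanner of maximum degree at most 5.*

*Proof.* Form $\mathcal Q$ by adding the three corners of a triangle that contains $\mathcal P$ in its interior, each at distance more than $\operatorname{diam}\mathcal P$ from $\mathcal P$. Take sets in general position converging to $\mathcal Q$, and apply Theorem 16 to each. After passing to a subsequence, we may assume that the Delaunay triangles, the spanner, and a simple path witnessing the strong spanner property for each pair are combinatorially the same throughout. The degree bound and the inequalities on path lengths and edge lengths then hold for $\mathcal Q$.

No Delaunay triangle degenerates in the limit. Otherwise a subsequence of its circumdisks would converge to an open half-plane that contains no point of $\mathcal Q$ and has three points of $\mathcal Q$ on its boundary. One of these would belong to $\mathcal P$ and so be interior to the convex hull of $\mathcal Q$, which is impossible.

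Hence every edge in the limit is a chord of a disk with no point in its interior, and passes through no third point. A proper crossing would persist under small perturbations, so there is none. The limit graph is therefore plane.

The chosen path between two points of $\mathcal P$ has no edge longer than $\operatorname{diam}\mathcal P$, so it avoids the added points. Deleting these points proves the first statement. Deleting also the edges longer than 1 leaves, for each edge $pq$ of $\mathcal U$, a path of length at most $26000|pq|$. This proves the second. ∎

The lower bound is the well-known pentagon example.

**Proposition 18.** *There is a set of six points for which every spanner of the unit disk graph, and every strong spanner, has a vertex of degree 5.*

*Proof.* Take the center and the corners of a regular pentagon of circumradius 1. Any two corners are at distance at least $2\sin(\pi/5)>1$. So $\mathcal U$ is a star with five leaves, and all five edges are needed. ∎

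Together, the two propositions give our main result.

**Theorem 19.** *The smallest $\Delta$ such that all unit disk graphs have plane spanners of maximum degree at most $\Delta$ and uniformly bounded stretch factor is $\Delta=5$. The same holds for plane strong spanners of finite point sets in the plane.*
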